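\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\t{\mathbf{t}}
\def\A{\mathbf{A}}
\def\M{\overline{\mathcal{M}}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\m{\mathfrak{m}}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title[Reconstruction in all genera]{Reconstruction of permutation equivariant quantum K-theory from $\lfloor g/8\rfloor$-point invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every smooth projective target, we reconstruct the permutation equivariant descendant quantum K-invariants of genus $g$ from invariants of genus at most $g$ in which at most $\lfloor g/8\rfloor$ marked points carry a cotangent line.
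Thus primary invariants suffice for $g\le 7$, and $1$-point invariants suffice for $g\le 15$.
In genus $0$ and $1$, permutations are not needed either.
For every $g$, the number $\lfloor g/8\rfloor$ is optimal among reconstructions that are valid for topological families of maps of the expected dimension.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

How many cotangent lines must be known in order to reconstruct all K-theoretic Gromov-Witten invariants of a given genus?
Tang \cite{T1} recovered the permutation equivariant descendant invariants from $1$-point invariants, that is, from those in which a single input involves the cotangent line.
He did this in genus $0$ for every target and in genus $1$ for the point, and he treated genus $1$ for every target in \cite{T2}.
In higher genus, Givental \cite{Giv} expressed the invariants through cohomological descendant invariants, and Chou, Herr and Lee \cite{CHL} expressed the ordinary ones through genus $0$ invariants of the stack $\mathrm{Sym}^{g+1}X$.
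Amini, Chou, Herr and Lee \cite{ACHL} recently proved permutation equivariant string and dilaton equations in all genera.

We answer the question in every genus, keeping the target fixed and never raising the genus or the degree.

\subsection{Definitions of invariants}

Let $X$ be a connected smooth complex projective variety, with a very ample line bundle $\cO(1)$ and $\eta=c_1(\cO(1))$.
Let $H=H^*(X;\C)$, and let $K=K^*(X)\otimes\C$ be its topological K-theory.
We regard the ring $H$, its Poincar\'e pairing, the Chern classes of $X$ and the polarization as known.

A \emph{configuration} $\A$ consists of a permutation $h\in S_n$ and an input $A_c\in K[q^{\pm}]$ for each cycle $c$ of $h$.
With Lee's virtual structure sheaf \cite{Lee} and the cotangent lines $L_i$, its correlator \cite{Giv,T1} is
\[
\langle\A\rangle_{g,d}=\prod_c\frac1{|c|}\cdot\str_hH^*\Big(\M_{g,n}(X,d);\ \cO^{vir}\otimes\bigotimes_c\bigotimes_{i\in c}(ev_i^*A_c)(L_i)\Big).
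\]
This is additive in each input and is extended $\C$-linearly.
We call $(g,d)$ the \emph{type} of the correlator.
We write $(g',d')\le(g,d)$ if $g'\le g$ and both $d'$ and $d-d'$ are effective or zero.
A cycle is \emph{primary} if its input is independent of $q$, and \emph{descendant} otherwise.

Non-algebraic inputs, including odd ones, are handled in the usual way.
One allows algebraic classes on $X\times T$, where $T$ is an auxiliary smooth projective variety, and takes the Chern character of the result in $H^*(T)$.
By the Lefschetz formula on $X^n$, the result depends on an input $\phi q^j$ of an $r$-cycle only through $j$ and $\ch\Psi^r\phi$, where $\Psi^r$ is the Adams operation.
Give each cycle its own copy of $T=X$ and take $\phi=\cO_\Delta$.
Since $\ch\Psi^r\cO_\Delta\in H\otimes H$ is nondegenerate, the K\"unneth components give all inputs in $K$.
Our K-theoretic arguments hold with such a parameter $T$, which we suppress.
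In cohomology we use Koszul signs.

The descendant potential $\mathcal F_g(\t)$, where $\t=(\t_1,\t_2,\dots)$, is the generating function of all correlators of genus $g$.
It is the sum over $d$ and over cycle types $\ell=(\ell_1,\ell_2,\dots)$, with weights $Q^d/\prod_r\ell_r!$, of the correlators with input $\t_r$ on each $r$-cycle.
Coefficients in a $\lambda$-algebra enter through $\Psi^r$ and carry no further information.

The \emph{$n$-point invariants} are the coefficients of
\[
\lla A_1,\dots,A_n\rra_{g,n}=\sum_{\ell,d}\frac{Q^d}{\prod_r\ell_r!}\langle A_1,\dots,A_n,\tau_1,\dots,\tau_1;\dots,\tau_r,\dots\rangle_{g,d}.
\]
Here the $A_i\in K[q^\pm]$ sit on $1$-cycles, and there are $\ell_r$ further $r$-cycles with primary input $\tau_r$.
The $0$-point invariants are the \emph{primary invariants}.

\subsection{Reconstruction theorem in all genera}

\begin{thm}\label{main}
For every $X$ and every $g\ge0$, the descendant potential $\mathcal F_g(\t)$ is determined by the series
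\[
\lla A_1,\dots,A_n\rra_{g',n},\qquad g'\le g,\quad 0\le n\le\lfloor g'/8\rfloor .
\]
Each correlator of type $(g,d)$ is computed by a finite algorithm from finitely many of their coefficients, all of type $\le(g,d)$.
The same holds for each cohomological descendant invariant of type $(g,d)$.
\end{thm}

So reconstruction from $1$-point invariants extends from $g\le1$ to $g\le15$.
For $g\le7$ no descendant invariant is needed as input, not even in genus $0$.
Unlike \cite{T1,T2}, we obtain an algorithm and not a closed formula, and we assume that $X$ is projective.

\subsection{Reconstruction theorem in $g=0$ and $g=1$}

In the genera treated in \cite{T1,T2}, one can dispense with permutations as well.

\begin{thm}\label{low}
For $g\le1$, every permutation equivariant descendant correlator of type $(g,d)$ is computed by a finite algorithm from the ordinary primary invariants
\[
\chi\big(\M_{g',n}(X,d');\ \cO^{vir}\otimes ev_1^*\phi_1\otimes\dots\otimes ev_n^*\phi_n\big),\qquad (g',d')\le(g,d).
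\]
\end{thm}

\subsection{Optimality of the bound}

Let $D=(\dim X-3)(1-g)+\int_dc_1(T_X)$ be the virtual dimension of $\M_{g,0}(X,d)$.
For $g\ge2$, a \emph{topological family} of type $(g,d)$ consists of
\begin{itemize}
\item a bundle $\pi:\cC\to B$ of closed Riemann surfaces of genus $g$ over a finite CW complex;
\item a continuous map $f:\cC\to X$ of degree $d$ on the fibers;
\item a class $z\in H_{2D}(B;\Q)$.
\end{itemize}
The Riemann-Roch formula assigns to such a family a contribution to every correlator of type $(g,d)$, as if $B$ were a component of the moduli space with virtual class $z$.
The definition is \eqref{contribution} below.

\begin{thm}\label{sharp}
Let $g\ge8$ and $N=\lfloor g/8\rfloor$.
For $X=\PP^{4g-5-3N}$ there is a topological family of type $(g,g-2)$ with the following properties.
\begin{enumerate}
\item It contributes $0$ to every correlator with fewer than $N$ descendant cycles, whatever their lengths.
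\item It contributes $N!$ to the correlator with $N$ fixed marked points, each with input $(\cO(1)-1)(q-1)^3$.
\end{enumerate}
\end{thm}

Adding this family to the moduli space changes an $N$-point invariant.
It changes nothing of lower type, and nothing of the same type with fewer descendant cycles.
The family satisfies the dimension constraint, the Riemann-Roch formulas and all relations coming from $\M_{g,n}$.
Hence no argument that remains valid for such families can lower the bound in Theorem \ref{main}.
In this sense, reconstruction from primary invariants first fails in genus $8$, and reconstruction from $1$-point invariants first fails in genus $16$.
We do not claim that the failure is realized by a pair of projective varieties; for a particular $X$, less data may suffice.

\subsection{Methods and earlier ideas}

We pass to cohomology by isolating the untwisted sector in the Kawasaki formula, and we return by the theorem of \cite{Giv}.
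Mumford's Riemann-Roch computation, in the form of \cite{CG}, shows that primary cycles detect the classes $\pi_*(\omega^af^*\alpha)$ for which the Bernoulli number $B_a$ is nonzero.
The other classes are controlled by Pixton's relations \cite{Pix,PPZ}, in the form proved by Janda \cite{Jan}.
Ionel \cite{Ion} and Petersen, Tavakol and Yin \cite{PTY} used relations of this kind to bound the degrees of generators.
Here we have to bound the number of factors in a monomial, and this is the work of Section 3.

Theorem \ref{sharp} combines Boldsen's stability range \cite{Bol} with the gluing argument by which Miller \cite{Mil} proved the independence of the $\kappa$ classes.
Modifying a theory by a class that vanishes on the boundary is an idea found in \cite{PZ}.

\section{Basic equations}

Fix $g$ and $d\ne0$.
Put $M_n=\M_{g,n}(X,d)$ and $M=M_0$.
Let $\pi:\cC=M_1\to M$ be the universal curve, $f:\cC\to X$ the universal map, and $\omega_\pi$ the relative dualizing sheaf.

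\subsection{Forgetting all marked points}

For $A=\sum_j\phi_jq^j$, set
\[
I(A)=\sum_j\pi_!(f^*\phi_j\otimes\omega_\pi^j).
\]
Let $p:M_n\to M$ be the forgetful map.
To a configuration $\A$ we attach two classes in $K^0(M)\otimes\C$:
\[
E(\A)=\tr_h\,p_!\Big(\bigotimes_c\bigotimes_{i\in c}(ev_i^*A_c)(L_i)\Big),\qquad
\Pi(\A)=\prod_c\Psi^{|c|}I(A_c).
\]
Here $\tr_h$ is the sum of the eigenbundles of $h$, weighted by their eigenvalues.
The map $p$ is flat and pulls $\cO^{vir}$ back to $\cO^{vir}$ \cite{Lee}, so
\[
\langle\A\rangle_{g,d}=\prod_c|c|^{-1}\cdot\chi(M;\cO^{vir}\otimes E(\A)).
\]
Exact formulas for forgetting points with inputs $1$ and $q-1$ are given in \cite{ACHL}.
We need only a qualitative statement, but for all inputs.

\begin{lemma}\label{forget}
The difference $\Pi(\A)-E(\A)$ is a computable linear combination of classes $E(\A')$, where $\A'$ has fewer marked points than $\A$ and no more descendant cycles.
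If all descendant cycles of $\A$ have length $1$, then so do those of $\A'$.
\end{lemma}

\begin{proof}
By multilinearity, assume that the input at the point $i$ is $\phi_iq^{j_i}$.
Let $\rho:M_n\to\cC^n$ be the map to the fiber power over $M$, and let $\omega_i$ be the pull-back of $\omega_\pi$ from the $i$-th factor.
The map $M_{n+1}\to M_n\times_M\cC$ is a map of flat families of nodal curves that contracts trees of rational curves.
By induction and flat base change, $R\rho_*\cO=\cO$.
The K\"unneth formula then gives, equivariantly,
\[
p_!\Big(\bigotimes_iev_i^*\phi_i\otimes\omega_i^{j_i}\Big)=\bigotimes_cI(A_c)^{\otimes|c|}.
\]
The trace of an $r$-cycle on $V^{\otimes r}$ is $\Psi^rV$, so the trace of $h$ on this class is $\Pi(\A)$.

For $|S|\ge2$, let $\iota_S:D_S\to M_n$ be the divisor on which a rational tail of degree $0$ carries exactly the points of $S$.
We have $L_i=\omega_i(\sum_{S\ni i}D_S)$.
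With $j_S=\sum_{i\in S}j_i$, it follows that
\begin{equation}\label{compare}
\Pi(\A)=\tr_h\,p_!\Big(\bigotimes_iev_i^*\phi_i\otimes L_i^{j_i}\otimes\bigotimes_{j_S\ne0}\cO(-j_SD_S)\Big).
\end{equation}
Write $\cO(-j_SD_S)=1+\iota_{S!}G_S$, where $G_S$ is a Laurent polynomial in the normal bundle of $D_S$.

For an $h^s$-equivariant class $V$, let $\Nm V=V\otimes h^*V\otimes\dots\otimes(h^{s-1})^*V$ be its tensor induction.
The operation $\Nm$ is additive modulo classes induced from proper subgroups of $\langle h\rangle$, and these form an ideal killed by $\tr_hp_!$.
So in \eqref{compare} we may replace the factor belonging to the orbit of $S$ by $1+\Nm(\iota_{S!}G_S)$.
Expand the product over the orbits.
The term $1$ gives $E(\A)$.

The divisors $D_S$ meet transversally relative to $M$.
Every other nonzero term is therefore pushed forward from a stratum $\bigcap_{S\in\mathcal S}D_S$.
Here $\mathcal S$ is a nonempty $h$-invariant collection of sets with $j_S\neq0$, any two of which are nested or disjoint.
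This stratum is
\[
M_{n'}\times\prod_{S\in\mathcal S\text{ maximal}}Y_S,\qquad n'<n,
\]
where each $Y_S$ is a product of spaces $\M_{0,m}$ and each maximal $S$ is replaced by one new marked point.
For $i\in S$, the map $ev_i$ is the evaluation at this new point, and $L_i$ comes from $Y_S$.
The normal bundle of $D_{S'}$ for $S'\subsetneq S$ also comes from $Y_S$.
The normal bundle of $D_S$ is $L^{-1}$ at the new point, times a line bundle from $Y_S$.

Now push forward along the spaces $Y_S$.
By the K\"unneth formula, an orbit of maximal sets of length $s$ contributes $\Nm((ev^*A')(L))$, where $A'$ lies in $K[q^\pm]$ tensored with the representation ring of $\langle h^s\rangle$.
By additivity again, we may replace $A'$ by its trace at $h^s$.
The term thus equals $E(\A')$ for a configuration $\A'$ in which this orbit has become a cycle of length $s$.

Distinct orbits of maximal sets have disjoint $h$-invariant unions.
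Each union contains a descendant cycle of $\A$, because $j_S\ne0$.
So the number of descendant cycles does not increase.
If that cycle is a fixed point, then $s=1$.
\end{proof}

Induction on the number of marked points gives the following.

\begin{cor}\label{span}
As $\A$ runs over the configurations with at most $N$ descendant cycles, the classes $E(\A)$ and the classes $\Pi(\A)$ span the same space.
This remains true if all descendant cycles are required to have length $1$.
If $\A$ has no descendant cycle, then $E(\A)=\Pi(\A)$.
\end{cor}

\subsection{Kappa classes and boundary classes}

All cohomological degrees are complex degrees, so the degree $|\alpha|$ of $\alpha\in H$ may be a half-integer.
Put $\omega=c_1(\omega_\pi)$ and
\[
k(\omega^a\alpha)=\pi_*(\omega^af^*\alpha),\qquad\kappa_j=k(\omega^{j+1}).
\]
The degree of $k(\omega^a\alpha)$ is $a-1+|\alpha|$.
When this is not positive, the class is a number: $k(\omega)=2g-2$, and $k(\alpha)=\int_d\alpha$ for $|\alpha|\le1$.

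Fix a homogeneous basis of $H$ containing $1$.
Let $R$ be the free graded-commutative algebra on the symbols $k(\omega^a\alpha)$ of positive degree, with $\alpha$ in the basis.
Its graded pieces are finite dimensional.
We extend $k$ linearly to $H[[\omega]]$, with values in the completion of $R$.
Integration over $[M]^{vir}$ is a functional $\int:R\to\C$ that vanishes outside degree $D$.

\begin{lemma}\label{desc}
Every cohomological descendant invariant of type $(g,d)$ is the value of $\int$ on a computable element of $R$.
\end{lemma}

\begin{proof}
We have $c_1(\omega_i)=\psi_i-\sum_{S\ni i}D_S$, and $\prod_ic_1(\omega_i)^{a_i}ev_i^*\alpha_i$ pushes forward to $\prod_ik(\omega^{a_i}\alpha_i)$.
On expanding, the terms containing some $D_S$ are descendant invariants with fewer points, times integrals over spaces $\M_{0,m}$.
Now use induction on $n$.
\end{proof}

We use the standard calculus of decorated strata on $M_n$; see \cite{Bae}.
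A \emph{boundary class} is a linear combination of decorated strata whose graphs have no vertex of type $(g,d)$.
The decorations are $\psi$ classes, evaluation classes and the classes $k(\omega^a\alpha)$ of the vertices.
Boundary classes form an ideal that is preserved by forgetful pull-backs and push-forwards.
By the splitting axiom, their integrals are explicit polynomials in cohomological descendant invariants of type $<(g,d)$.
We write $\equiv$ for equality modulo boundary classes.
On $M=M_0$, stability implies that every stratum of singular curves is a boundary class.

\subsection{Riemann-Roch formulas}

We use four known results.

First, the Grothendieck-Riemann-Roch formula for $\pi$ \cite{CG} gives
\begin{equation}\label{grr}
\ch I(\phi q^j)\equiv k\Big(\ch(\phi)\,e^{j\omega}\frac{\omega}{e^\omega-1}\Big).
\end{equation}
The omitted term is the explicit contribution of the nodes.

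Second, the virtual tangent bundle of $M$ is $T^{vir}=I(T_X-q^{-1})-(\pi_!\cO_{\rm nodes})^\vee$ \cite{Coa,GT}.
Since $e^{-\omega}/(e^\omega-1)=1/(e^\omega-1)-e^{-\omega}$, we get
\begin{equation}\label{tangent}
\ch T^{vir}\equiv k\Big(\ch(T_X-1)\frac{\omega}{e^\omega-1}\Big)+k(\omega e^{-\omega}).
\end{equation}

Third, the virtual Kawasaki formula \cite{Ton} has the form
\begin{equation}\label{kawasaki}
\chi(M;\cO^{vir}\otimes V)=\sum_Z\int_{c_Z}\ch(\tr_\sigma V).
\end{equation}
Here $Z$ runs over the connected components of the inertia stack of $M$, $\sigma$ is the tautological automorphism, and $c_Z\in H_*(Z;\C)$ is independent of $V$.
The components with $\sigma=1$ contribute $\int\td(T^{vir})\ch V$.

The fourth result is the following consequence of the quantum Hirzebruch-Riemann-Roch theorem.

\begin{prop}[Givental \cite{Giv}]\label{qhrr}
Every permutation equivariant descendant correlator of type $(g,d)$, including $d=0$, is given by a finite formula in the cohomological descendant invariants of $X$ of type $\le(g,d)$, the ring $H$ with its pairing, and the Chern classes of $X$.
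\end{prop}

The bound on the type holds because the integrals in that theorem are taken over spaces of maps from quotients of subcurves of the source curve.
Their twisting classes are then removed by Grothendieck-Riemann-Roch, which only degenerates the curves and adds marked points.

\section{From K-theory to cohomology}

\subsection{Isolating the untwisted sector}

Let $\delta=\int_d\eta$ and
\[
W=I(\cO(1))-2I(1)+1 .
\]
This class has rank $\delta+g$.

\begin{lemma}\label{faithful}
An automorphism $\sigma$ of a stable map $f:C\to X$ in $M$ has trace $\delta+g$ on $W$ only if $\sigma=1$.
\end{lemma}

\begin{proof}
A general hyperplane pulls back to a $\sigma$-invariant set $Y$ of $\delta$ smooth points of $C$, none of which is an isolated fixed point of $\sigma$.
The equivariant sequence $0\to\cO_C\to f^*\cO(1)\to f^*\cO(1)|_Y\to0$ identifies the fiber of $W$ with the representation $\C^Y\oplus H^1(C,\cO_C)$.
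If the trace equals the dimension, then $\sigma$ acts trivially on this representation.
So $\sigma$ is the identity on every non-contracted component, and it acts trivially on $H^1(C,\cO_C)$.

Attach smooth curves of genus $2$ at three general points of each non-contracted component, and extend $\sigma$ by the identity.
We obtain an automorphism of a stable curve that acts trivially on $H^1(\cO)$, and hence on $\mathrm{Pic}^0$.
By \cite[Theorem 1.13]{DM}, the automorphism group of a stable curve acts faithfully on $\mathrm{Pic}^0$.
Thus $\sigma=1$.
\end{proof}

\begin{prop}\label{project}
There is a computable polynomial $e$ such that, for all $V$,
\[
\chi(M;\cO^{vir}\otimes e(W)\otimes V)=\int\td(T^{vir})\ch V.
\]
\end{prop}

\begin{proof}
On each component in \eqref{kawasaki}, the class $\ch(\tr_\sigma W)$ is the numerical trace of $\sigma$ plus a class whose $(\dim M+1)$-st power vanishes.
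Choose $e$ so that $e-1$ vanishes to order greater than $\dim M$ at $\delta+g$, and $e$ vanishes to that order at every other possible trace.
By Lemma \ref{faithful}, $\ch(\tr_\sigma e(W))$ is $1$ where $\sigma=1$ and $0$ elsewhere.

The choice can be made effectively.
By the proof of Lemma \ref{faithful}, $\sigma$ acts faithfully on the lattice $\mathbb Z^Y\oplus H^1(C;\mathbb Z)$, whose rank is at most $\delta+2g$.
This bounds its order and gives a finite list of possible traces.
The dimension of $M$ is bounded in terms of $g$, $\delta$ and the ambient projective space.
\end{proof}

\subsection{Proof of Theorem \ref{low}}

By Corollary \ref{span}, the ordinary primary invariants of type $(g,d)$ with $d\neq0$ are the numbers $\chi(M;\cO^{vir}\otimes\prod_iI(\phi_i))$.
The class $e(W)$ is a polynomial in classes $I(\phi)$.
So by Proposition \ref{project}, these numbers determine
\[
\int\td(T^{vir})\prod_i\ch I(\phi_i).
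\]
Take $\ch\phi_i=\alpha_i$ homogeneous, with $|\alpha_i|>1$ and $\sum_i(|\alpha_i|-1)=D$.
Then $\ch I(\phi_i)$ is $k(\alpha_i)$ plus terms of higher degree, and the integral is $\int\prod_ik(\alpha_i)$.
Since $k(\alpha)$ is a known number for $|\alpha|\le1$, we obtain all primary cohomological invariants of nonzero degree.

In degree $0$, the cohomological descendant invariants of any genus are Hodge integrals times classical integrals over $X$.
They are computed by Faber's algorithm \cite{Fab}.
For $g\le1$, the topological recursion relations and the divisor equation express the descendant invariants of type $(g,d)$ through those of degree $0$ and the primary ones of type $\le(g,d)$ \cite{DW,KM}.
Proposition \ref{qhrr} completes the proof. \qed

\subsection{Integrals determined by $N$-point invariants}

Call a generator $k(\omega^a\alpha)$ of $R$ \emph{hidden} if $a$ is odd and $a\ge3$, and \emph{visible} otherwise.
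Thus a generator is visible exactly when $B_a\ne0$, where $\omega/(e^\omega-1)=\sum_aB_a\omega^a/a!$.
The classes $\kappa_2,\kappa_4,\dots$ are hidden.
Write $R=R_{vis}\otimes R_{hid}$, and let $F_N\subset R$ be the span of the monomials with at most $N$ hidden factors.

Define numbers $\theta_b$ and a series $\Theta$ by
\[
\log\frac{u}{1-e^{-u}}=\frac u2+\sum_{b\ge1}\theta_bu^{2b},\qquad
\Theta=\exp\Big(\sum_{b\ge1}\theta_b\kappa_{2b}\Big)=\sum_{j\ge0}\Theta_j,
\]
where $\Theta_j$ has degree $2j$.
Note that $\theta_1=-1/24\ne0$.
Set
\[
U_N=\sum_{j\ge0}\Theta_jF_N .
\]
This is a graded $R_{vis}$-submodule of $R$.

\begin{prop}\label{seen}
The restriction of $\int$ to $U_N$ is computable from the $n$-point invariants of type $(g,d)$ with $n\le N$ and the cohomological descendant invariants of lower type.
\end{prop}

\begin{proof}
By Corollary \ref{span} and Proposition \ref{project}, the given K-theoretic invariants determine
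\[
\int\td(T^{vir})\prod_{i=1}^n\ch I(A_i)\prod_l\ch\Psi^{r_l}I(\phi_l),\qquad n\le N,
\]
for any number of factors $l$ and all $r_l\ge1$.
We have $\ch\Psi^rV=\sum_jr^j\ch_jV$.
So by interpolation in the $r_l$, we may replace each $\ch\Psi^{r_l}I(\phi_l)$ by any homogeneous component of $\ch I(\phi_l)$.

The integrals of boundary classes are known.
We therefore work modulo boundary classes and modulo degrees greater than $D$.
Let $\ch\phi=\alpha$ be homogeneous.
By \eqref{grr}, the homogeneous components of $\ch I(\phi)$ are the classes $B_ak(\omega^a\alpha)/a!$, and these generate $R_{vis}$.
Also, $\ch I(\phi(q-1)^a)$ is $k(\omega^a\alpha)$ plus terms with higher powers of $\omega$.
So the classes $\ch I(A)$ span all generators of $R$.
Hence we know $\int\td(T^{vir})P$ for every $P\in F_N$.

By \eqref{tangent}, the hidden part of $\ch T^{vir}$ is $\sum_{b\ge1}\kappa_{2b}/(2b)!$.
So $\td(T^{vir})$ is $\Theta$ times an invertible series in the visible generators.
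As $F_N$ is an $R_{vis}$-module, we know $\int\Theta P$ for every $P\in F_N$.
If $P$ is homogeneous, then $\int\Theta_jP$ equals $\int\Theta P$ when $2j+\deg P=D$, and it vanishes otherwise.
\end{proof}

\section{Reconstruction in all genera}

In this section $g\ge2$ and $d\ne0$.
We construct an ideal $J\subset R$ of boundary classes and prove that $R=U_{\lfloor g/8\rfloor}+J$.

\subsection{Pixton's relations}

Set
\[
\mathsf A(t)=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\Big(\frac t{72}\Big)^i,\qquad
\mathsf B(t)=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\frac{6i+1}{6i-1}\Big(\frac t{72}\Big)^i,
\]
and write $\log\mathsf A=\sum_jl_jt^j$.
Let $\mathsf C_1=\mathsf B/\mathsf A$ and $\mathsf C_{i+1}=(12t^2\partial_t-4it)\mathsf C_i$.
Then $\mathsf C_i$ is divisible by $t^{i-1}$, and
\begin{equation}\label{coeffs}
\mathsf C_1=-1+2t+10t^2+120t^3+2210t^4+54240t^5+\cdots.
\end{equation}

Let $\M_{g|n}$ be Hassett's space of curves with $n$ points of small weight.
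It compactifies the $n$-th fiber power of the universal curve over $\mathcal M_g$.
Its singular curves have no rational tails, and so they have no component of geometric genus $g$.
For a nonempty set $S$ of points, let $\Delta_S$ be the class of the locus where they coincide, and let $\psi_S$ be the $\psi$ class of any one of them.

\begin{prop}[{\cite[Proposition 1]{Jan}; for this form see \cite[Section 9]{PTY}}]\label{janda}
If $3r-g-1-n$ is a nonnegative even integer, then the coefficient of $t^r$ in
\[
\exp\Big(-\sum_jl_j\kappa_jt^j\Big)\sum_P\prod_{S\in P}(-1)^{|S|-1}\Delta_S\,\psi_S^{1-|S|}\,\mathsf C_{|S|}(t\psi_S)
\]
is an explicit linear combination of tautological classes on strata of singular curves in $\M_{g|n}$.
Here $P$ runs over the set partitions of $\{1,\dots,n\}$.
\end{prop}

We package these relations in the series
\[
\mathsf S(v,\omega)=-\frac1{12}v^{3/2}+\frac\omega4\log v-\omega\log\mathsf A(\omega v^{-3/2}).
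\]
It comes from the asymptotic expansion of the Airy function; see \cite{BJP} for this connection.
Comparison of coefficients gives $\mathsf B=(2t-1)\mathsf A+12t^2\mathsf A'$.
This is the case $i=1$ of
\begin{equation}\label{deriv}
\omega^{i-1}\partial_v^i\mathsf S=(-1)^{i-1}8^{-i}v^{i/2}\,\mathsf C_i(\omega v^{-3/2}),
\end{equation}
and the other cases follow by applying $\omega\partial_v$.

For homogeneous $\beta_1,\dots,\beta_n\in H[\omega]$, define
\[
\Phi(\beta_1,\dots,\beta_n)=\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}\Big|_{\epsilon=0}\exp k\Big(\mathsf S\big(v+\textstyle\sum_i\epsilon_i\beta_i,\omega\big)\Big).
\]
Here $\epsilon_i$ has the parity of $\beta_i$, and $\exp k(\frac\omega4\log v)=v^{(g-1)/2}$.
This is a series in $v^{\pm1/2}$ whose coefficients are homogeneous elements of $R$.
Call such a series \emph{regular} if the coefficients of $v^{-1},v^{-2},\dots$ vanish; no condition is imposed on the non-integral powers.
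Let $J$ be the ideal generated by the coefficients of $v^{-1},v^{-2},\dots$ in all the series $\Phi$.

\begin{lemma}\label{ideal}
Every element of $J$ is a computable boundary class on $M$.
\end{lemma}

\begin{proof}
Pull back Proposition \ref{janda} along $M_n\to\M_{g,n}\to\M_{g|n}$.
The strata of singular curves give boundary classes.
Modulo boundary classes, $\psi_i$ becomes $c_1(\omega_i)$, $\kappa_j$ becomes $p^*\kappa_j$, and $\Delta_{ij}$ becomes $\sum_{S\supset\{i,j\}}D_S$.
On this last divisor $\omega_i=\omega_j$ and $ev_i=ev_j$, and it pushes forward to $1$ when the point $j$ is forgotten.
Moreover, $\Delta_S=\prod_{j\in S\setminus i}\Delta_{ij}$ for $i\in S$.

Multiply by $\prod_i(ev_i^*\beta_i)(c_1(\omega_i))$, push forward to $M$, and put $t=v^{-3/2}$.
By \eqref{deriv}, the series in Proposition \ref{janda} becomes, with Koszul signs,
\[
8^nv^{-(g-1+n)/2}\,e^{k(\mathsf S)}\sum_P\prod_{S\in P}k\Big(\partial_v^{|S|}\mathsf S\cdot\prod_{i\in S}\beta_i\Big)
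=\pm8^nv^{-(g-1+n)/2}\,\Phi(\beta_1,\dots,\beta_n).
\]
The coefficient of $t^r$ thus corresponds to the coefficient of $v^{(g-1+n-3r)/2}$ in $\Phi$.
This exponent is a negative integer exactly when $3r-g-1-n$ is nonnegative and even.
\end{proof}

\subsection{Prescribing poles}

Put $x=\omega^2$, and write the part of $\mathsf S$ that is odd in $\omega$ as $\omega\,\mathsf G(v,x)$.
By \eqref{coeffs} and \eqref{deriv},
\[
\partial_v\mathsf G=\sum_{b\ge0}\gamma_bx^bv^{-3b-1},\qquad\gamma_0=\tfrac14,\quad\gamma_1=15,\quad\gamma_2=6780,
\]
and
\[
\mathsf G=\tfrac14\log v-5xv^{-3}-\sum_{b\ge2}\frac{\gamma_b}{3b}x^bv^{-3b}.
\]
Let $\mathcal P$ be the span of the monomials $\alpha x^bv^{-j}$ with $\alpha\in H$, $b\ge1$ and $1\le j\le4$.
Let $\pr$ be the projection to $\mathcal P$ that discards all other monomials.

\begin{lemma}\label{onto}
The map $H[x,v]\to\mathcal P$ given by $w\mapsto\pr\big(w\cdot\partial_v\mathsf G(v+\eta,x)\big)$ is surjective.
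\end{lemma}

\begin{proof}
The terms containing $\eta$ raise the degree in $H$.
By descending induction on that degree, it suffices to treat $\eta=0$, and then we may take $H=\C$.
For $b\ge1$ the map sends
\begin{gather*}
1\mapsto\gamma_1xv^{-4},\qquad x^{b-1}v\mapsto\gamma_1x^bv^{-3},\qquad x^{b-1}v^2\mapsto\gamma_1x^bv^{-2},\\
x^b\mapsto\gamma_0x^bv^{-1}+\gamma_1x^{b+1}v^{-4},\qquad
x^{b-1}v^3\mapsto\gamma_1x^bv^{-1}+\gamma_2x^{b+1}v^{-4}.
\end{gather*}
These elements span $\mathcal P$, since $\gamma_1\ne0$ and $\gamma_0\gamma_2-\gamma_1^2=1470\ne0$.
\end{proof}

\subsection{A bound on hidden monomials}

Give $\kappa_2$ the \emph{weight} $6$, and give every other hidden generator the weight $8$.
The weight of a monomial in $R_{hid}$ is the sum of the weights of its factors.
Let $R_{vis}^+$ be the part of $R_{vis}$ of positive degree.

\begin{prop}\label{weight}
The algebra $R/(J+R_{vis}^+R)$ is spanned by the hidden monomials of weight at most $g$.
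\end{prop}

\begin{proof}
The algebra is graded, so it suffices to treat its quotient $\bar R$ by the elements of degree greater than $\nu$, for each integer $\nu\ge3$.
We may then put $\omega^{\nu+2}=0$.
For each hidden generator $y\ne\kappa_2$ of degree at most $\nu$, take a variable $\lambda_y$ of the same parity.
Let $\Lambda$ be the free graded-commutative algebra on these variables, modulo the monomials with more than $\nu$ factors, and let $\m$ be its maximal ideal.

\smallskip
\emph{Step 1: the choice of inputs.}
There is an even element $w\in\m\otimes H[x,v]$ such that
\begin{equation}\label{solve}
\pr\big(\mathsf G(v+\eta+w,x)-\mathsf G(v+\eta,x)\big)=v^{-4}\sum_{y=k(\omega^{2b+1}\alpha)}\lambda_y\,\alpha x^b.
\end{equation}
Indeed, $w=0$ is a solution modulo $\m$.
A solution modulo $\m^j$ can be corrected to a solution modulo $\m^{j+1}$, because the linearization of the left-hand side is the surjective map of Lemma \ref{onto}.

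Put $\beta=\eta+w$.
It is even in $\omega$, so the odd part of $\mathsf S(v+\beta,\omega)$ is $\omega\,\mathsf G(v+\beta,x)$.
The visible generators vanish in $\bar R$, and therefore
\begin{equation}\label{exponent}
k(\mathsf S(v+\beta,\omega))=\frac{g-1}2\log v-\frac\delta8v^{1/2}+\xi+Y.
\end{equation}
Here $\xi\in\m[v^{\pm1/2}]$ collects the remaining scalar terms, and $Y$ is linear in the hidden generators.
Since $Y$ comes from $\mathsf G$, it involves only integral powers of $v$.
By \eqref{solve}, $Y=Y_++Y_-$, where $Y_+$ is a polynomial in $v$ and
\begin{equation}\label{polar}
Y_-=-5\kappa_2v^{-3}+\Big(15\,k(\omega^3\eta)+\sum_y\lambda_yy\Big)v^{-4}+O(v^{-5}).
\end{equation}

\smallskip
\emph{Step 2: regularity.}
Extend $\Phi$ multilinearly over $\Lambda[v]$.
By Taylor's formula, the exponential of \eqref{exponent} is $\sum_n\Phi(\beta,\dots,\beta)/n!$, with $n$ arguments in the $n$-th term.
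This sum converges $v$-adically: on replacing $\beta$ by $\epsilon\beta$, the exponent becomes $\frac{g-1}2\log v-\epsilon\delta v^{1/2}/8$ plus a nilpotent polynomial in $\epsilon$ and $v^{\pm1/2}$.
Each term is regular over $\bar R$, because multiplication by $v$ preserves regularity.
So the exponential of \eqref{exponent} is regular.

Its part with integral powers of $v$ is $v^{\lfloor g/2\rfloor}u\,e^Y$, where $u\in\Lambda((v))$.
Modulo $\m$, we have
\[
u=\cosh(\delta v^{1/2}/8)\quad(g\text{ odd}),\qquad u=-v^{-1/2}\sinh(\delta v^{1/2}/8)\quad(g\text{ even}).
\]
As $\delta\ne0$, this reduction is a unit $u_0$ of $\C[[v]]$ in both cases.
Split the nilpotent series $\log(u/u_0)$ into its polar part and the rest.
This gives $u=u_+u_-$, where $u_+$ is a unit of $\Lambda[[v]]$ and $u_-\in1+v^{-1}\m[v^{-1}]$.
Now $u_+e^{Y_+}$ is an invertible power series in $v$, so $v^{\lfloor g/2\rfloor}u_-e^{Y_-}$ has no negative powers of $v$.
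That is,
\begin{equation}\label{vanish}
[v^{-m}]\ u_-e^{Y_-}=0\quad\text{in }\Lambda\otimes\bar R\qquad\text{whenever }2m>g.
\end{equation}

\smallskip
\emph{Step 3: leading terms.}
By \eqref{polar}, a hidden generator occurs in $Y_-$ with $v^{-j}$ only if its weight is at most $2j$.
So all hidden monomials in \eqref{vanish} have weight at most $2m$.
The part of weight exactly $2m$ is
\[
\sum_{6i+8j=2m}\frac{(-5\kappa_2)^i}{i!}\cdot\frac1{j!}\Big(15\,k(\omega^3\eta)+\sum_y\lambda_yy\Big)^j.
\]
Hence every coefficient of this polynomial in $\lambda$ lies in the span of the monomials of smaller weight in $\bar R$.
The truncation of $\Lambda$ loses nothing here, since a product of more than $\nu$ generators vanishes in $\bar R$.

A translation of the variables $\lambda_y$ does not change the span of the coefficients, and a suitable one removes the term $15\,k(\omega^3\eta)$.
After this translation, each monomial of weight $2m$ appears, up to a nonzero factor, as one of the coefficients.
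So every monomial of weight greater than $g$ is a combination of monomials of smaller weight.
The proposition follows by induction on the weight.
\end{proof}

\subsection{The contribution of the Todd class}

Proposition \ref{weight} alone would give the bound $\lfloor g/6\rfloor$, because of the powers of $\kappa_2$.
The series $\Theta$ takes care of these.

\begin{lemma}\label{todd}
Every hidden monomial of weight less than $8(N+1)$ belongs to $U_N$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a linear functional on $R_{hid}$ that is supported in one degree and vanishes on $U_N\cap R_{hid}$.
It suffices to show that $\varphi$ kills the monomials in question.
Consider the polynomial
\[
F(s)=\varphi\Big(\exp\sum_ys_yy\Big),
\]
where $y$ runs over the hidden generators and $s_y$ has the parity and the weight of $y$.
Let $s(u)$ be the curve on which $s_{\kappa_{2b}}=\theta_bu^b$ and all other coordinates vanish.
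A derivative of $F$ of order at most $N$ at $s(u)$ has the form $\pm\sum_ju^j\varphi(\Theta_jP)$, where $P$ is a hidden monomial with at most $N$ factors.
So it vanishes.

Since $\theta_1\ne0$, we may use as coordinates $s_{\kappa_2}$, the differences
\[
s_{\kappa_{2b}}-\theta_b(s_{\kappa_2}/\theta_1)^b\qquad(b\ge2),
\]
and the remaining variables $s_y$.
The curve is then the first coordinate axis.
So $F$ lies in the $(N+1)$-st power of the ideal generated by the other coordinates.
Every monomial that occurs in one of these other coordinates has weight at least $8$.
Hence every monomial of $F$ has weight at least $8(N+1)$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{qhrr}, it is enough to compute the cohomological descendant invariants.
We use induction on the type $(g,d)$.
The cases $d=0$ and $g\le1$ were settled in the proof of Theorem \ref{low}.

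Let $g\ge2$, $d\ne0$ and $N=\lfloor g/8\rfloor$, so that $g<8(N+1)$.
Proposition \ref{weight} and Lemma \ref{todd} give
\[
R=U_N+J+R_{vis}^+R.
\]
Since $U_N+J$ is a graded $R_{vis}$-submodule, induction on the degree gives $R=U_N+J$.

The induction hypothesis and Proposition \ref{seen} compute $\int$ on $U_N$.
The induction hypothesis and Lemma \ref{ideal} compute it on $J$.
By Lemma \ref{desc}, this yields all cohomological descendant invariants of type $(g,d)$.

Only the finite dimensional space $R_D$ is involved, so one lists elements of $U_N$ and of $J$ until they span it.
There are finitely many types below $(g,d)$.
Hence the algorithm is finite. \qed

\section{Optimality of the bound}

Let $(\pi:\cC\to B,f,z)$ be a topological family.
Pull back $\M_{g,n}\to\M_g$ along the classifying map $B\to\mathcal M_g$.
The result is the bundle $p:\cC[n]\to B$ of Fulton-MacPherson configuration spaces of the fibers.
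It carries an $S_n$-action, the line bundles $L_i$ and the maps $ev_i$.

Define $I(A)$, $E(\A)$ and $\Pi(\A)$ as in Section 1, using push-forward in equivariant topological K-theory.
The \emph{contribution} of the family to $\langle\A\rangle_{g,d}$ is
\begin{equation}\label{contribution}
\prod_c\frac1{|c|}\cdot\int_z\td\big(I(T_X-q^{-1})\big)\ch E(\A).
\end{equation}
Suppose that $B$ is an unobstructed connected component of $M$ consisting of maps from smooth curves without automorphisms, and that $z=[B]$.
Then \eqref{contribution} is its actual contribution, by Hirzebruch-Riemann-Roch.

Lemma \ref{forget} and Corollary \ref{span} hold for topological families.
Indeed, their proofs use only the projection and K\"unneth formulas and identities between classes pulled back from spaces of curves.
Formulas \eqref{grr} and \eqref{tangent} hold as equalities, by the Riemann-Roch theorem for fiber bundles.

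\subsection{A homology class in genus $8$}

Let $\Gamma_{g,r}$ be the mapping class group of a surface of genus $g$ with $r$ boundary circles.
Boldsen \cite{Bol} proved that gluing a pair of pants along one circle induces an isomorphism
\[
H_j(\Gamma_{g,1})\to H_j(\Gamma_{g,2})\qquad\text{for }3j\le2g;
\]
see also \cite{Wahl}.
Let $\Gamma^*$ be the mapping class group of a surface of genus $8$ with one boundary circle and one interior marked point.
Let $\psi\in H^2(\Gamma^*;\Q)$ be the cotangent class at that point.

\begin{lemma}\label{block}
There is $z_0\in H_6(\Gamma^*;\Q)$ such that $\int_{z_0}\psi^3=1$, and $\int_{z_0}u\psi^j=0$ for every $j$ and every class $u$ of positive degree pulled back from $\Gamma_{8,1}$.
\end{lemma}

\begin{proof}
Consider the homomorphisms $\Gamma_{8,2}\to\Gamma^*\to\Gamma_{8,1}$ that cap a circle with a marked disc and then forget the point.
Their composition is left inverse to gluing a pair of pants.
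So the pull-back $H^j(\Gamma_{8,1})\to H^j(\Gamma_{8,2})$ is injective for all $j$, and it is bijective for $j\le5$.

The map $B\Gamma_{8,2}\to B\Gamma^*$ is a circle bundle with Euler class $\pm\psi$.
In its Gysin sequence
\[
H^{j+1}(\Gamma^*)\to H^{j+1}(\Gamma_{8,2})\to H^j(\Gamma^*)\xrightarrow{\ \psi\ }H^{j+2}(\Gamma^*),
\]
the first arrow is surjective for $j\le4$.
Hence multiplication by $\psi$ is injective on $H^j(\Gamma^*)$ for $j\le4$.

Suppose that $\psi^3+u_1\psi^2+u_2\psi+u_3=0$ with $u_i\in H^{2i}(\Gamma_{8,1};\Q)$.
Pulling back to $\Gamma_{8,2}$ gives $u_3=0$, and we may then cancel $\psi$.
Repeating this gives $u_2=0$, then $u_1=0$, and finally $1=0$.
So there is no such relation, and $z_0$ exists by duality.
\end{proof}

\subsection{Gluing $N$ copies}

Let $N=\lfloor g/8\rfloor\ge1$, $m=4g-5-3N$, $X=\PP^m$ and $d=g-2$.
Then $m\ge4$ and
\[
D=(m-3)(1-g)+(m+1)(g-2)=3N.
\]
We use the basis of $H$ formed by the powers of the hyperplane class $\eta$.

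\begin{prop}\label{family}
There is a topological family of type $(g,d)$ such that $\int_zk(\omega^3\eta)^N=N!$ and the integral over $z$ of every other monomial in $R$ is zero.
\end{prop}

\begin{proof}
Represent $z_0$ on a finite complex $B_0$ of dimension $6$.
Over $B_0$ we have a bundle $\cC_0$ of surfaces of genus $8$ with one boundary circle.
It is trivialized on a collar of the boundary and has a section $s$ away from the collar.
Let $s'$ be a constant section inside the collar.

The sections define classes $[s],[s']\in H^2(\cC_0,\partial\cC_0;\mathbb Z)$.
The space $\cC_0$ has real dimension $8$.
So by cellular approximation, for each integer $n$ there is a map $f_n:(\cC_0,\partial\cC_0)\to(\PP^4,pt)\subset(X,pt)$ with $f_n^*\eta=n([s]-[s'])$.

Fix a surface of genus $g-8N$ with $N$ boundary circles.
Map it to a line in $X$ with degree $d$, sending the boundary to $pt$.
For $\mathbf n=(n_1,\dots,n_N)$, glue $N$ copies of $\cC_0$ to this surface, with the maps $f_{n_i}$, and choose complex structures on the fibers.
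This gives a family of maps of type $(g,d)$ over $B_{\mathbf n}=B_0^N$.

The $\kappa$ classes of positive degree are additive under this gluing \cite{Mil}.
Also
\[
f^*\eta=\sum_in_i([s_i]-[s_i'])+d[s''],
\]
where $s''$ is a constant section in the fixed surface.
All these sections are disjoint.
The normal bundle of $s_i$ has Chern class $-\psi_i$, and the other normal bundles are trivial.
Hence the generators of $R$ take the values
\begin{equation}\label{values}
\kappa_j=\sum_i\kappa_j^{(i)},\qquad
k(\omega^a\eta^b)=(-1)^{b-1}\sum_in_i^b\psi_i^{a+b-1}\quad(b\ge1),
\end{equation}
where $\kappa_j^{(i)}$ comes from $\Gamma_{8,1}$ on the $i$-th factor.
For these generators $b\le2(a+b-1)$.
So the integral of a monomial over $z_0^{\times N}$ is a polynomial of degree at most $6$ in each $n_i$.

Choose $e_0,\dots,e_6\in\Q$ so that $\sum_ne_nn^j$ equals $1$ for $j=1$ and $0$ for the other $j$ with $0\le j\le6$.
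Let $B$ be the disjoint union of the spaces $B_{\mathbf n}$ for $\mathbf n\in\{0,\dots,6\}^N$.
Let $z$ be the class equal to $e_{n_1}\cdots e_{n_N}z_0^{\times N}$ on $B_{\mathbf n}$.
Integration over $z$ extracts the coefficient of $n_1\cdots n_N$ from the polynomial above.

Expand a monomial using \eqref{values}.
A term survives this extraction only if each index $i$ receives exactly one generator involving $\eta$, and that generator has $b=1$.
The factor with index $i$ is then $\psi_i^a$ times a product of classes $\kappa_j^{(i)}$.
By Lemma \ref{block}, its integral vanishes unless $a=3$ and the product is empty.
So the monomial must be $k(\omega^3\eta)^N$, and for this monomial there are $N!$ surviving terms, each with integral $1$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Take the family of Proposition \ref{family} and put $y=k(\omega^3\eta)$.
By \eqref{grr}, each class $\ch\Psi^rI(A)$ has degree at most $1$ in $y$.
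It does not involve $y$ at all if $A$ is primary, because $B_3=0$.
By \eqref{tangent}, the Todd class in \eqref{contribution} does not involve $y$ either.

So if $\A$ has fewer than $N$ descendant cycles, the product of the Todd class and $\ch\Pi(\A)$ has degree less than $N$ in $y$.
Its integral over $z$ is therefore zero.
By Corollary \ref{span}, the same holds with $E(\A)$ in place of $\Pi(\A)$.
This proves (1).

Now let $\A$ consist of $N$ fixed points with input $A=(\cO(1)-1)(q-1)^3$.
By Lemma \ref{forget}, $\Pi(\A)-E(\A)$ is a combination of classes $E(\A')$ with fewer than $N$ marked points, and these contribute zero by (1).
By \eqref{grr},
\[
\ch I(A)=k\big((e^\eta-1)(e^\omega-1)^2\omega\big)=y+\text{terms of higher degree}.
\]
Since $y^N$ has degree $3N=D$, the contribution is $\int_zy^N=N!$.
This proves (2). \qed

\end{document}
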